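# The Space Complexity of the Average on Probabilistic Streams

Claude

*Autonomous unpublished manuscript*

**Abstract**

Each item of a probabilistic stream is a distribution over values, and AVG is the expected average of the values that materialize. McGregor and Muthukrishnan gave the first one-pass $(1\pm\epsilon)$-approximation of AVG. With Jayram and Vee they reduced its space to $O(\log\epsilon^{-1})$ registers, or $O(\log\epsilon^{-1}\cdot\log(mn/\epsilon))$ bits for $m$ items with values in $[n]$.

We determine the one-pass space complexity up to a constant factor, in all parameters. For $m\ge\log\epsilon^{-1}$ it is $\Theta(\log^2\epsilon^{-1}+\log m+\log\log n)$ bits for deterministic algorithms and $\Theta(\log^2\epsilon^{-1}+\log\log(mn))$ bits for randomized ones. If the probabilities have only $O(\log n)$ bits and $\epsilon$ is very small, the quadratic term can be reduced, and we give a tight bound in that setting too. Finally, $r$ passes reduce the quadratic term by a factor of $r$ and no more.

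## 1 Introduction

Sensor readings, cleaned records and automatically tagged data are often uncertain. The probabilistic stream model of Jayram, Kale and Vee [4] represents such data as a sequence of distributions and asks for expected values of aggregates. The expected sum and count are linear, so they are easy to maintain. The expected average is not their ratio, and it has been the main test case for the model.

Successive algorithms for AVG have used fewer passes and less space [4, 7, 5]. As far as we know, none was shown to be optimal, and no lower bound beyond a logarithmic one was known for approximating AVG. In this paper we give a smaller summary of the stream and prove that it is optimal.

### 1.1 The Model and the Problem

**Definition 1** (Probabilistic Stream). *A probabilistic stream has $m$ items. Item $i$ lists pairs $(j,p^i_j)$ and describes a random variable $X_i$, equal to $j\in[n]$ with probability $p^i_j$ and to $\bot$ with the remaining probability. The $X_i$ are independent. Items may be empty, so shorter streams can be padded.*

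**Definition 2.** *Let $Y$ be the sum and $Z$ the number of the $X_i$ other than $\bot$. Then $\mathsf{SUM}=E[Y]$, $\mathsf{COUNT}=E[Z]$ and $\mathsf{AVG}=E[Y/Z]$, where $0/0=0$.*

All our results also hold for the variant $\mathsf{AVG}^*=E[Y/Z\mid Z>0]$. An $(\epsilon,\delta)$-approximation has relative error at most $\epsilon$ with probability at least $1-\delta$.

Fix a constant $\kappa\ge10$. In the *real model*, which is the model of [7], the nonzero $p^i_j$ are arbitrary numbers that are at least $n^{-\kappa}$. In the *word model* they are multiples of $n^{-\kappa}$.

Space is the number of bits retained between items, and the output is computed from the final state. Our lower bounds allow arbitrary position-dependent updates and free access to a random string. They use at most two pairs per item. Throughout, $n\ge2$, $m\ge 1$, $0<\epsilon\le1/8$, $0\le\delta\le1/3$, and $\log$ is to base 2. We write

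$$L=\log\epsilon^{-1},\qquad \Lambda=\log\log(mn)+\log\min\{m,\log\delta^{-1}\}.$$

Constants in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $\kappa$.

**Related Work:** Jayram, Kale and Vee [4] wrote AVG as the integral of a generating function and approximated it in $O(\log n)$ passes. McGregor and Muthukrishnan [7] achieved one pass with $O(\epsilon^{-1}\log(mn/\epsilon)\log n)$ bits. The best bound we know of is due to Jayram, McGregor, Muthukrishnan and Vee [5], who maintain $O(L)$ power sums. At $O(\log(mn/\epsilon))$ bits per register, this takes $O(L\log(mn/\epsilon))$ bits. We use the integral of [4], the power sums of [5], and the separate treatment of large COUNT from [7].

The term $\Lambda$ comes from approximate counting [9, 10, 11]. Lohrey et al. [6] prove space bounds for a different problem, the product of a stream of probabilities. Diakonikolas, Kane and Stewart [2] show that $\epsilon$-covers of Poisson binomial distributions need size $2^{\Omega(L^2)}$. Their bound concerns the whole distribution of $Z$, whereas we ask for one number.

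### 1.2 Our Results

- In the real model, the one-pass space complexity of $(\epsilon,\delta)$-approximating AVG is
$$\Theta\big(L\min\{L,m\}+\Lambda\big)$$
for all $n,m,\epsilon,\delta$ as above (Theorems 1 and 2). The case $\delta=0$ is attained deterministically.

- In the word model, let $w=\min\{L,\log n\}$. For $\epsilon\ge2^{-n}$ the complexity is
$$\Theta\Big(\min\Big\{mw,\ \frac{L^2}{\log(2+L/w)}\Big\}+\Lambda\Big)$$
(Theorems 1 and 3). This agrees with the real model when $\epsilon\ge1/\mathrm{poly}(n)$.

- With $r$ passes in the real model, the complexity is $\Theta(L+L\min\{L,m\}/r)$, up to an additive $O(\log m+\log\log n)$ (Theorem 4).

The table gives one-pass examples, in bits, for $m=n$.

| Setting | Previous [5] | Optimal |
|---|---|---|
| $\epsilon=1/\log n$, $\delta=1/3$ | $O(\log n\log\log n)$ | $\Theta((\log\log n)^2)$ |
| $\epsilon=2^{-\sqrt{\log n}}$, $\delta=0$ | $O(\log^{3/2}n)$ | $\Theta(\log n)$ |
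| $\epsilon=1/n$, any $\delta$ | $O(\log^2n)$ | $\Theta(\log^2n)$ |
| $\epsilon=2^{-\log^2n}$, word model | $O(\log^4n)$ | $\Theta(\log^4n/\log\log n)$ |

The algorithm rests on two observations. Items of tiny probability affect only first-order sums, so only four registers have a length that depends on $m$. Also, storing the most probable items explicitly reduces the number of power sums needed for the others. For the lower bounds, we append copies of a certain item to a stream and show that the resulting averages reveal the stream.

## 2 Estimating the Average

Let $q_i=\Pr[X_i\ne\bot]$ and $b_i=\sum_j jp^i_j$. Write $\lambda=\sum_iq_i=\mathsf{COUNT}$ and $B=\sum_ib_i=\mathsf{SUM}$. For a set $I$ of items define

$$G_I(t)=\prod_{i\in I}(1-q_it),\qquad F_I(t)=\sum_{i\in I}b_iG_{I\setminus\{i\}}(t),$$

and let $F=F_{[m]}$. For disjoint $I$ and $I'$ we have

$$F_{I\cup I'}=F_IG_{I'}+G_IF_{I'}.\tag{1}$$

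To treat both models together, put $w=L$ in the real model and $w=\min\{L,\log n\}$ in the word model. Let $g=\log(2+L/w)$.

### 2.1 Streams with a large expected count

The identity in the first lemma is from [4].

**Lemma 1.** *$\mathsf{AVG}=\int_0^1F(t)\,dt$. Moreover $\mathsf{AVG}\ge B/(\lambda+1)$, and $\mathsf{AVG}\le B/(\lambda-1)$ if $\lambda>1$.*

*Proof.* Let $Z_i$ count the items other than $i$ that materialize. By independence, $\mathsf{AVG}=\sum_ib_iE[1/(1+Z_i)]$. Also

$$E\Big[\frac1{1+Z_i}\Big]=\int_0^1E\big[(1-t)^{Z_i}\big]dt=\int_0^1G_{[m]\setminus\{i\}}(t)\,dt.$$

Jensen's inequality gives the lower bound. The upper bound follows from $G_{[m]\setminus\{i\}}(t)\le e^{-(\lambda-1)t}$. □

So $B/\lambda$ is a good estimate once $\lambda\ge1/\epsilon$. We maintain such sums with a weighted version of Morris's counter [9]. The doubly logarithmic dependence on $\delta$ for counting is due to Nelson and Yu [10].

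**Lemma 2.** *For $0<\eta\le1/2$, the sum $\Sigma$ of $m$ numbers $x_i\in\{0\}\cup[n^{-\kappa},n]$ can be $(\eta,\delta)$-approximated in one pass with $O(\log\eta^{-1}+\Lambda)$ bits.*

*Proof.* Keep a floating-point number $y$, either $0$ or of the form $j2^e$ with $2^s\le j<2^{s+1}$. The two such numbers enclosing a real $u>0$ differ by at most $2^{-s}u$. As long as $y\le2mn$, it occupies $O(s+\log\log(mn))$ bits.

Rounding down after each addition loses at most $m2^{-s}\Sigma$ in total. Hence $s=\lceil\log(m/\eta)\rceil$ suffices deterministically.

Alternatively, round up or down at random without bias, and abort if $y>2mn$. The rounding errors form a martingale, which we stop once $y>2\Sigma$. Until then, each error is at most $R=3\cdot2^{-s}\Sigma$ in absolute value. The lower neighbor of $y+x_i$ is at least $y$, so the $i$th error has conditional variance at most $x_iR$. The total conditional variance is thus at most $\Sigma R$. By Freedman's inequality [3], the martingale ever reaches $\eta\Sigma$ in absolute value with probability at most

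$$2\exp\Big(-\frac{\eta^2\Sigma^2}{2\Sigma R+2R\eta\Sigma/3}\Big)\le2\exp(-\eta^22^s/8).$$

Otherwise it is never stopped and the estimate is accurate. Hence $s=O(\log\eta^{-1}+\log\log\delta^{-1})$ suffices. Use whichever method needs the smaller $s$. □

### 2.2 Arbitrary streams

Set $\eta=\epsilon^3$, $\ell=\ln(1/\eta)$ and $N=\lceil\epsilon^{-5}\rceil$, and let

$$M=\Big\lceil2\ell+1+\frac{L^2}{wg}\Big\rceil,\qquad \rho=\frac{\ell}{M-1}\le\frac12,\qquad K=\Big\lceil\frac{\ell}{\ln(1/\rho)}\Big\rceil .$$

Then $\rho^K\le\eta$ and $K=O(L)$. Call an item *light* if $q_i<\eta$ and *heavy* otherwise, and let $U$ be the set of light items. The algorithm is as follows.

1. Using Lemma 2, maintain $(\eta,\delta/4)$-approximations $\hat\lambda,\hat B,\hat\lambda_U,\hat B_U$ of $\lambda$, $B$, $\lambda_U=\sum_{i\in U}q_i$ and $B_U=\sum_{i\in U}b_i$.

2. Keep a table $T$ of the pairs $(q_i,b_i)$ for the at most $M$ heavy items with the largest $q_i$. For the set $V$ of the other heavy items, maintain only
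$$P_k=\sum_{i\in V}q_i^k\quad(1\le k\le K),\qquad Q_k=\sum_{i\in V}b_iq_i^k\quad(0\le k<K).$$
Abandon this step if more than $N$ heavy items arrive.

3. If $\hat\lambda\ge2/\epsilon$, output $\hat B/\hat\lambda$. Otherwise let $\tau=1$ if $V$ is empty, and $\tau=\min\{1,\rho/q_*\}$ if not, where $q_*=\min_{i\in T}q_i$. Output $\int_0^\tau\hat F(t)\,dt$, where
$$\hat F(t)=\exp\Big(-\hat\lambda_Ut-\sum_{k=1}^K\frac{P_kt^k}{k}\Big)\Big(F_T(t)+G_T(t)\Big(\hat B_U+\sum_{k=0}^{K-1}Q_kt^k\Big)\Big).$$

We first analyze the algorithm with exact arithmetic in Step 2.

**Lemma 3.** *If the four estimates of Step 1 are accurate, the output is $(1\pm O(\epsilon))\mathsf{AVG}$.*

*Proof.* If $\hat\lambda\ge2/\epsilon$, then $\lambda\ge1/\epsilon$ and Lemma 1 applies. Otherwise $\lambda\le3/\epsilon$. There are then at most $\lambda/\eta\le N$ heavy items, so Step 2 was not abandoned. Also $\mathsf{AVG}\ge\epsilon B/4$, so it suffices to bound the additive error by $O(\epsilon^2B)$.

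Suppose $\tau<t\le1$. Each product $G_{[m]\setminus\{i\}}(t)$ contains at least $M-1$ factors from $T$. Therefore

$$0\le F(t)\le Be^{-(M-1)q_*t}\le Be^{-(M-1)\rho}=\eta B.$$

Now suppose $0\le t\le\tau$. Then $q_it\le\rho$ for $i\in V$ and $q_it\le\eta$ for $i\in U$. By (1),

$$F(t)=G_{U\cup V}(t)\Big(F_T(t)+G_T(t)\sum_{i\in U\cup V}\frac{b_i}{1-q_it}\Big).$$

The Taylor series of $\ln(1-x)$ and $1/(1-x)$ give

$$\Big|\ln G_{U\cup V}(t)+\lambda_Ut+\sum_{k=1}^K\frac{P_kt^k}{k}\Big|\le\lambda\eta+2\lambda\rho^K=O(\epsilon^2),$$

$$\Big|\sum_{i\in U\cup V}\frac{b_i}{1-q_it}-B_U-\sum_{k=0}^{K-1}Q_kt^k\Big|\le2B\eta+2B\rho^K=O(\epsilon^3B).$$

Replacing $\lambda_U$ and $B_U$ by their estimates adds errors of the same orders. Since $0\le G_T,G_{U\cup V}\le1$ and $0\le F_T\le B$, we obtain $|\hat F(t)-F(t)|=O(\epsilon^2B)$. □

**Rounding:** Let $\zeta$ be a power of two in $[\epsilon^{13}/2,\epsilon^{13}]$. Let $\sigma\le2B$ be the least power of two that bounds the $b_i$ of all heavy items seen so far. It occupies $O(\log\log n)$ bits. After each heavy arrival, round every $P_k$ down to a multiple of $\zeta$ and every $Q_k$ down to a multiple of $\zeta\sigma$. Each then occupies $O(\log(N/\zeta))=O(L)$ bits.

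If $w<L$, we are in the word model, and table entries are stored exactly in $O(\log n)=O(w)$ bits. If $w=L$, round each heavy $q_i$ down to a multiple of $\zeta$ on arrival, and round the stored $b_i$ in the same way as the $Q_k$. Table entries again take $O(w)$ bits.

Rounding the $q_i$ changes $\int_0^1F$ by at most $N\zeta B$, and the additive estimates in Lemma 3 apply equally to the rounded $q_i$. There are at most $N$ rounds of rounding. So each $P_k$ is off by at most $N\zeta$, and each stored $b_i$ by at most $2N\zeta B$. Each $Q_k$, and $F_T(t)$, is then off by at most $4N^2\zeta B$. The output changes by $O(KN^2\zeta B)=O(\epsilon^2B)$.

**Theorem 1.** *In both models, AVG can be $(\epsilon,\delta)$-approximated in one pass with $O(\min\{mw,L^2/g\}+\Lambda)$ bits. For $\delta=0$ the algorithm is deterministic.*

*Proof.* Correctness follows from Lemma 3 and the rounding analysis, after dividing $\epsilon$ by a constant. The space is $O(Mw+KL+\Lambda)$. Since $wg=O(L)$, we have $Mw=O(L^2/g)$. Since $1/\rho\ge2+L/(3wg)$, we have $\ln(1/\rho)=\Omega(g)$, and so $KL=O(L^2/g)$. This proves the bound when $m>M$, because then $mw>L^2/g$.

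Suppose $m\le M$. If $w=L$, the power sums are never used and the space is $O(mw+\Lambda)$. If $w<L$, store all pairs $(q_i,b_i)$ exactly in $O(mw)$ bits and apply Lemma 1. □

For $\mathsf{AVG}^*=\mathsf{AVG}/\Pr[Z>0]$, run the algorithm a second time in parallel with every value replaced by 1. The AVG of that stream is $\Pr[Z>0]$.

## 3 Lower Bounds

A single certain item with value 1 or 2 shows that at least one bit is needed. We may therefore ignore any regime in which the claimed bound is $O(1)$.

Fix $q_1,\dots,q_M\in(0,1)$ with minimum $q_{\min}$, an integer $v\ge1$, and a number $\xi\in[2^{-v-3}q_{\min},\,2^{-v-2}q_{\min}]$. For $x\in\{0,\dots,2^v-1\}^M$, let $A_x$ be the stream of $M$ items with

$$\Pr[X_s=2]=\xi(2^v+x_s),\qquad\Pr[X_s=1]=q_s-\xi(2^v+x_s).$$

Both probabilities are at least $q_{\min}/8$. We can choose $\xi$ so that $A_x$ lies in the word model provided that

$$\text{the }q_s\text{ are multiples of }n^{-\kappa}\quad\text{and}\quad n^{-\kappa}\le2^{-v-3}q_{\min}.\tag{2}$$

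For $c\in\mathbb R^M$ define

$$H_c(t)=\sum_{s=1}^Mc_s\prod_{k\ne s}(1-q_kt),\qquad\mu_j(c)=\int_0^1H_c(t)(1-t)^j\,dt.$$

Let $f_j(x)\in[0,2]$ be the AVG of $A_x$ followed by $j$ items that equal 1 with certainty. By (1) and Lemma 1,

$$f_j(x)-f_j(x')=\xi\,\mu_j(x-x').$$

For $\mathsf{AVG}^*$ this difference is divided by $\Pr[Z>0]$, which is at most 1 and independent of $x$. So the arguments below cover $\mathsf{AVG}^*$ as well.

**Lemma 4.** *Let $J,D\ge1$ be integers with $M+J-1\le m$, $D+4\le L$ and $JD=O(Mv)$. Suppose that $\max_{j<J}|f_j(x)-f_j(x')|\ge2^{-D}$ for all $x\ne x'$. Then every one-pass $(\epsilon,1/3)$-approximation uses $\Omega(Mv)$ bits.*

*Proof.* Let the algorithm use $S$ bits. The median of a constant number of copies fails with probability at most a small constant $\gamma$. By averaging and Markov's inequality, we can fix the coins so that, for at least half of the $x$, the answer is wrong for at most $2\gamma J$ of the indices $j<J$. A correct answer is within $2\epsilon\le2^{-D}/8$ of $f_j(x)$.

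Describe such an $x$ by the memory state after $A_x$, the set of wrong indices, and the value of $f_j(x)$ to within $2^{-D}/8$ for each wrong index. This gives every $f_j(x)$ to within $2^{-D}/8$, and so determines $x$. The set takes $\gamma'J$ bits, where $\gamma'\to0$ as $\gamma\to0$. Hence

$$Mv-1\le O_\gamma(S)+\gamma'J+2\gamma J(D+4).$$

For small enough $\gamma$, the last two terms total at most $Mv/2$. □

For a polynomial $p$, let $\|p\|_1$ be the sum of the absolute values of its coefficients. We use two standard facts. If $\deg p\le d$, then

$$\|p\|_1\le12^d\Big(\int_0^1p^2\Big)^{1/2},\tag{3}$$

$$\Big|\int_0^1H_c\,p\Big|\le2^d\|p\|_1\max_{j\le d}|\mu_j(c)|.\tag{4}$$

For (3), expand $p$ in the orthonormal Legendre polynomials $\sqrt{2k+1}\sum_j(-1)^{k+j}\binom kj\binom{k+j}jt^j$. These have $\|\cdot\|_1\le\sqrt{2k+1}\,6^k$, and Cauchy–Schwarz gives the claim. For (4), expand $p$ in powers of $1-t$.

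### 3.1 The real model

**Lemma 5.** *Suppose $q_s\in[1/2,1]$ and $|q_s-q_k|\ge|s-k|/(4M)$ for all $s,k$. Then $\max_{j<M}|\mu_j(c)|\ge2^{-O(M)}\|c\|_\infty$ for all $c\in\mathbb R^M$.*

*Proof.* For each $s$,

$$|H_c(1/q_s)|=|c_s|\prod_{k\ne s}\frac{|q_s-q_k|}{q_s}\ge|c_s|\frac{(s-1)!\,(M-s)!}{(4M)^{M-1}}\ge(8e)^{-M}|c_s|.$$

As $1/q_s\le2$, this gives $\|H_c\|_1\ge(16e)^{-M}\|c\|_\infty$. Applying (3) and (4) to $p=H_c$ gives

$$12^{-2M}\|H_c\|_1^2\le\int_0^1H_c^2\le2^M\|H_c\|_1\max_{j<M}|\mu_j(c)|.\qquad\square$$

**Theorem 2.** *In both models, every one-pass $(\epsilon,\delta)$-approximation of AVG uses $\Omega(w\min\{w,m\}+\Lambda)$ bits.*

*Proof.* Let $v=\lfloor c_0w\rfloor$ for a small constant $c_0$. We may assume $v\ge1$. Put $M=J=\min\{v,\lceil m/2\rceil\}$ and $q_s=1/2+s/(4M)$. In the word model, first round the numbers $1/2$ and $1/(4M)$ up to multiples of $n^{-\kappa}$. There $M\le v\le\log n$, so $q_s\le7/8$ and (2) holds. In the real model, all probabilities in $A_x$ are at least $1/16\ge n^{-\kappa}$.

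Lemma 5 gives the separation required by Lemma 4 with $D=O(v)$, and $D+4\le L$ if $c_0$ is small enough. This yields the bound $\Omega(Mv)=\Omega(w\min\{w,m\})$.

The bound $\Omega(\Lambda)$ follows from three reductions that use only certain and empty items.

- *The term $\log\log n$.* On a single item of value $2^i\le n$, a correct answer identifies $i$.

- *The term $\log\log m$.* Deciding whether $i>j$ for $i,j\in[R]$ needs $\Omega(\log R)$ bits of randomized one-way communication [8]. Take $R=\lfloor\log_{16}(m/5)\rfloor$. Alice inserts $16^i$ copies of 2 and pads to length $16^R$. Bob inserts $4\cdot16^j$ copies of 1. The average is at least $1.8$ if $i>j$ and at most $1.2$ otherwise, so a correct answer decides the comparison.

- *The term $\log\min\{m,\log\delta^{-1}\}$.* Let $m'\le m$ be the largest integer with $\delta2^{m'}<1$. Some choice of coins is correct on all of $\{1,2\}^{m'}$, and it estimates the number of 2s to within $m'/4$. Wang [11] proved that a read-once branching program that estimates the weight of every $m'$-bit string to within $m'/3$ has width $\Omega(m')$. □

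In the real model $w=L$ and $g=\log3$, so Theorems 1 and 2 match.

### 3.2 The word model

When $L$ is much larger than $\log n$, an item carries far fewer than $L$ bits. The hard stream must then have many more items than there are useful queries, and the interpolation in Lemma 5 is too lossy. Instead we place the $q_s$ near a geometric progression and use the integrality of $x-x'$. The peak polynomial in the next proof follows the method that Borwein, Erdélyi and Kós [1] use for polynomials with restricted coefficients.

**Lemma 6.** *There is a constant $a_0$ with the following property. For integers $v\ge1$ and $a\ge a_0$, put*

$$h=2v,\qquad d=ah,\qquad\theta=\frac{32}{a^2h},\qquad M=\Big\lfloor\frac{\ln a}\theta\Big\rfloor,$$

*and suppose $M\le2^{v-1}$. Let $q_s=\frac12e^{-\theta s-\nu_s}$ with $0\le\nu_s\le\theta/4$, for $1\le s\le M+h$. Then every nonzero $c\in\mathbb Z^M$ with $\|c\|_\infty<2^v$ satisfies $\max_{j<2d}|\mu_j(c)|\ge a^{-O(d)}$.*

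The numbers $q_{M+1},\dots,q_{M+h}$ are auxiliary and do not enter $H_c$.

*Proof.* The $q_s$ decrease and lie in $[1/(3a),1/2]$. Let $i$ be the first index with $c_i\ne0$, and put $q=q_i$ and $r_k=\sum_{s\le M}c_sq_s^k$. Then

$$|r_k|\le M2^vq^k\le2^dq^k\quad\text{for all }k\ge0.\tag{5}$$

We first show that some $r_k$ with $k\le d$ is large. Put $z_k=1-q_{i+k}/q$. For $1\le k\le h$ we have $\theta k/4\le z_k\le2\theta k$, and in particular $z_h\le64/a^2\le1/2$. With $T_a$ the Chebyshev polynomial, let

$$\Phi(z)=\frac{1-T_a(1-2z)}{2a^2z}.$$

This is a polynomial of degree $a-1$ with $\Phi(0)=1$ and $0\le\Phi(z)\le1/(a^2z)$ on $(0,1]$. Define

$$\Psi(y)=\Phi(1-y)^h\prod_{k=1}^h\Big(1-\frac{1-y}{z_k}\Big).$$

Then $\deg\Psi\le d$, $\Psi(1)=1$, and $\Psi(q_{i+k}/q)=0$ for $1\le k\le h$. For $z=1-y\in[z_h,1]$,

$$|\Psi(y)|\le(a^2z)^{-h}\prod_{k=1}^h\frac{4z}{\theta k}=\frac{(h/8)^h}{h!}\le2^{-h}.$$

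Since $|c_i|\ge1$, it follows that

$$\Big|\sum_{s\le M}c_s\Psi(q_s/q)\Big|\ge1-M2^v2^{-h}\ge\frac12.$$

Also $|\Psi|\le1$ on $[0,1/2]$, so (3) applied to $\Psi(y/2)$ gives $\|\Psi\|_1\le24^d$. Expanding $\Psi$ in the last display, we find $k_0\le d$ with

$$|r_{k_0}|\ge\tfrac12\,24^{-d}q^{k_0}.\tag{6}$$

We now pass from the $r_k$ to the $\mu_j$. Let $G(t)=\prod_{s\le M}(1-q_st)$ and $\lambda=\sum_{s\le M}q_s=\Theta(1/\theta)$. Put $\tau=d/\lambda=\Theta(1/a)$, which is at most 1 for large $a_0$. On $[0,1]$ we have $e^{-2\lambda t}\le G(t)\le e^{-\lambda t}$, and $H_c=GR$ with $R(t)=\sum_{k\ge0}r_kt^k$. Let $\pi(t)=\sum_{k<2d}r_kt^k$, and write $\|f\|_G^2=\int_0^1f^2G$.

Restricting the integral to $[0,\tau]$ and applying (3) to $\pi(\tau u)$ gives

$$\|\pi\|_G^2\ge e^{-2d}\tau\int_0^1\pi(\tau u)^2du\ge e^{-2d}\,12^{-4d}\,\tau\,(r_{k_0}\tau^{k_0})^2.$$

By (5), $|R(t)-\pi(t)|\le2^{d+1}(qt)^{2d}$ on $[0,1]$, so

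$$\|R-\pi\|_G^2\le4^{d+1}q^{4d}\frac{(4d)!}{\lambda^{4d+1}}\le4^{d+1}\tau\,(4q\tau)^{4d}.$$

Together with (6), these give an absolute constant $C$ such that

$$\|\pi\|_G\ge C^{-d}\sqrt\tau\,(q\tau)^d,\qquad\|R-\pi\|_G\le C^d\sqrt\tau\,(q\tau)^{2d}.$$

Choose $a_0$ so that $\tau\le1/(2C^2)$. Then $\|R-\pi\|_G\le\frac12\|\pi\|_G$, and Cauchy–Schwarz gives

$$\int_0^1H_c\,\pi=\int_0^1GR\,\pi\ge\tfrac12\|\pi\|_G^2\ge a^{-O(d)}.$$

By (5), $\|\pi\|_1\le2^{d+1}$. The lemma now follows from (4). □

**Theorem 3.** *In the word model with $\epsilon\ge2^{-n}$, every one-pass $(\epsilon,\delta)$-approximation of AVG uses $\Omega(\min\{mw,L^2/g\}+\Lambda)$ bits.*

*Proof.* Theorem 2 supplies the term $\Lambda$. Let $v=\lceil2\log n\rceil+1$, so that $2n^2\le2^v\le4n^2$. For a large constant $C_1$, let $a\ge1$ be the largest integer with

$$C_1va\log a\le L\qquad\text{and}\qquad C_1va^2\log a\le m.\tag{7}$$

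If $a<a_0$, then $L=O(w)$ or $m=O(w)$. In either case $\min\{mw,L^2/g\}=O(w\min\{w,m\})$, and Theorem 2 applies.

Suppose $a\ge a_0$, so that $w=\log n=\Theta(v)$. Take $h,d,\theta,M$ as in Lemma 6. Then $M=\Theta(va^2\log a)$. Since $L\le n$, (7) gives $d\le n$ and $M\le L^2\le2^{v-1}$.

Let $q_s$ be $\frac12e^{-\theta s}$ rounded down to a multiple of $n^{-\kappa}$. The relative rounding error is at most $3an^{-\kappa}$. This is at most $\theta/8$, because $24a/\theta\le d^3\le n^3$. Hence $0\le\nu_s\le\theta/4$. Condition (2) holds because $2^{v+3}/q_{\min}\le96n^3\le n^\kappa$.

Lemma 6 and the bound $\xi\ge2^{-v-3}/(3a)$ give the separation required by Lemma 4, with $J=2d=4va$ and $D=O(va\log a)$. We have $JD=O(Mv)$. For large $C_1$, (7) gives $M+J\le m$ and $D+4\le L$. So the space is $\Omega(Mv)=\Omega(v^2a^2\log a)$.

Finally, $a+1$ violates (7). If it violates the second inequality, this bound is $\Omega(mw)$. If it violates the first, the bound is $\Omega(L^2/\log a)$, and $\log a\le\log(L/w)\le g$. □

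## 4 Multiple Passes

**Theorem 4.** *In the real model, AVG can be deterministically $(\epsilon,0)$-approximated in $r$ passes with $O(L+L\min\{L,m\}/r+\log m+\log\log n)$ bits. Every $r$-pass $(\epsilon,1/3)$-approximation uses $\Omega(L+L\min\{L,m\}/r)$ bits.*

*Proof of the upper bound.* By Theorem 1 we may assume $r\ge3$. We use the notation of Section 2. The first pass performs Step 1. As in Lemma 3, we are done unless $0<\lambda\le3/\epsilon$, and then additive error $O(\epsilon^2B)$ suffices.

Let $\tau=\min\{1,\ell/\hat\lambda\}$. For $\tau<t\le1$ we have $F(t)\le Be^{1-\lambda t}=O(\eta B)$. The coefficient of $t^j$ in $F$ is at most $B\lambda^j/j!$ in absolute value, and $\lambda\tau\le2\ell$. So on $[0,\tau]$, $F$ is within $\eta B$ of a polynomial of degree $O(\min\{L,m\})$. Gauss–Legendre quadrature with $k$ nodes has positive weights and is exact up to degree $2k-1$. Hence $k=O(\min\{L,m\})$ nodes give $\int_0^\tau F$ to within $2\eta B$.

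At a node $t$, compute $G_I(t)$ and $F_I(t)$ for the set $I$ of heavy items by the updates

$$(G,F)\leftarrow\big((1-q_it)G,\ (1-q_it)F+b_iG\big).$$

Round them to multiples of $\zeta$ and $\zeta\hat B$ respectively. This takes $O(L)$ bits, and the errors after at most $N$ updates are $O(N\zeta)$ and $O(N\zeta B)$. As in Lemma 3, $e^{-\hat\lambda_Ut}(F_I(t)+G_I(t)\hat B_U)$ is within $O(\epsilon^2B)$ of $F(t)$. Each remaining pass handles $\lceil k/(r-1)\rceil$ nodes and adds their weighted values to one register, kept as a multiple of $\zeta\hat B$. □

*Proof of the lower bound.* A single item on $\{1,2\}$ can have $\Omega(1/\epsilon)$ averages with disjoint sets of correct answers. This gives $\Omega(L)$.

Now let $v=\lfloor c_0L\rfloor$ for a small constant $c_0$, let $M=\min\{v,\lfloor m/2\rfloor\}$, and let $q_s=1/2+s/(4M)$. We may assume that $M$ exceeds a large constant. Alice holds $x$ and Bob holds $y$, both in $\{0,\dots,2^v-1\}^M$. Alice's stream is $A_x$.

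By Lemma 5, the map $c\mapsto(\mu_j(c))_{j<M}$ has an inverse with entries at most $2^{O(M)}$ in absolute value. So there are polynomials $\phi_1,\dots,\phi_M$ of degree less than $M$ with $\int_0^1H_c\phi_k=c_k$ for all $c$, and $\|\phi_k\|_1\le2^{O(M)}$.

Let $G(t)=\prod_s(1-q_st)$. Consider the $M+1$ points $t_k\in[1,2]$ given by $1/t_k=1/2+(k+1/2)/(4M)$ for $0\le k\le M$. The values $G(t_k)$ alternate in sign and have absolute value at least $2^{-O(M)}$. For a suitable $\beta=2^{-O(v)}$, the polynomial

$$G_y=G+\beta\sum_ky_k\phi_k$$

therefore has the same signs at these points, and $G_y(0)\in[1/2,3/2]$. Hence $G_y(t)=G_y(0)\prod_{k\le M}(1-q'_kt)$ with all $q'_k\in(1/2,7/8)$. Bob appends the $M$ items $\{(1,q'_k)\}$. By (1),

$$\mathsf{AVG}=\psi(y)+\frac{\xi}{G_y(0)}\Big(\int_0^1H_xG+\beta\langle x,y\rangle\Big),$$

where $\psi(y)$ does not depend on $x$. Bob also knows $\Pr[Z>0]$, so $\mathsf{AVG}^*$ would serve equally well.

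The players simulate an $S$-bit algorithm with at most $2rS$ bits of communication. Alice also sends $\int_0^1H_xG$ to within $\beta/8$, using $O(v)$ bits. For small $c_0$ we have $3\epsilon/\xi\le\beta/8$, so a correct answer determines the integer $\langle x,y\rangle$. Bob announces it modulo $2^v$.

We finish with the standard discrepancy argument. Let $\omega=e^{2\pi i/2^v}$. For some choice of coins, the average of $\omega^{\langle x,y\rangle-\text{output}}$ over uniform $x,y$ has real part at least $1/3$. The matrix $(\omega^{\langle x,y\rangle})$ has operator norm $2^{Mv/2}$, so each rectangle of the protocol contributes at most $2^{-Mv/2}$ to this average. Thus $2rS+O(v)\ge Mv/2-2$, which gives $S=\Omega(Mv/r)$. □

## 5 Concluding Remarks

In the model of [7], the one-pass space needed for AVG is a sum of two terms. One is the cost of approximate counting. The other is quadratic in the number of digits requested, and randomization does not reduce it.

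Two questions remain outside that setting. First, Theorem 3 assumes $\epsilon\ge2^{-n}$. Some restriction is necessary, since in the word model $O(n^\kappa\log(mn))$ bits determine AVG exactly: for each possible value of $q_i$, keep the number of items and the sum of their $b_i$. We have not determined the transition between the two regimes. Second, for several passes we have not determined the exact additive dependence on $m$ and $n$, or the trade-off in the word model.
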